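\documentclass[10pt,british]{article}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Pair formation of hard core bosons in flat bands beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hard core bosons on line graphs built from cycles of length four, with hopping $t$ on the cycles and $t'$ between them, one particle above the critical density. Fronk and Mielke proved that the lowest states form a separated band of pair states if $t'/t$ lies below a threshold which is $0.249$ for the chequerboard chain and tends to zero as the number of neighbours of a cycle grows. We extend this to $t'<t/2$ for every graph in the class, to $t'<0.646\,t$ for graphs with a local reflection symmetry, and to the full range $0\le t'\le t$ for open chequerboard chains and periodic ones with at least 18 cycles. In particular, localised pair formation is proved for the homogeneous chain. The general threshold $1/2$ is optimal to within $0.02$ for a gap that is uniform in the graph. On the two dimensional chequerboard lattice we show that, contrary to expectation, the pair band is not flat and the ground state is unique for small $t'>0$.
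\end{abstract}

\section{Introduction}

\subsection{Pairs of bosons in flat band systems}

Repulsive bosons in a lowest flat band can avoid each other at no cost in energy as long as their density is small. For a large class of line graphs Motruk and Mielke \cite{MM} determined all ground states up to a critical density, at which a Wigner crystal forms. For hard core bosons on the chequerboard chain and lattice, numerical and variational work \cite{PM,DM} indicates that one further particle binds to a particle of the crystal and that the resulting pair is localised.

The rigorous results on this effect concern a model in which the hopping $t'$ between the elementary cycles is smaller than the hopping $t$ on them. Let $c$ be the largest number of neighbours of a cycle. Mielke \cite{M18} proved that the pair states are separated from the rest of the spectrum for $t'<0.14\,t/c$. Fronk and Mielke \cite{FM} enlarged the class of graphs, bounded the gap and the weight of the pair, and reached
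\begin{equation}
\frac{t'}{t}<\frac{0.6120}{c}\left(\sqrt{1+\frac{0.08478}{c}}-\frac{0.2912}{\sqrt c}\right).\label{old}
\end{equation}
To our knowledge this is the best result so far. The more recent work \cite{HM} treats a three dimensional lattice at and below the critical density.

Two questions are left open in \cite{FM}. The first is the homogeneous chequerboard chain, $t'=t$, for which pair formation was conjectured in \cite{DM,M18} on the basis of exact diagonalisation. The second is the macroscopic degeneracy of the ground state on the two dimensional chequerboard lattice, which is expected in \cite{FM}.

\subsection{Aim of this paper}

We answer the first question in the affirmative and the second in the negative, and we remove the dependence on $c$ from the threshold. The ranges of $t'/t$ compare as follows, where LIR stands for the lattices of intertwined rhombi of \cite{FM}.
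\begin{center}
\begin{tabular}{lcc}
\hline
graph & Fronk and Mielke & this paper\\
\hline
chequerboard chain & $0.249$ & $1$ (included)\\
LIR (3,2) & $0.173$ & $0.646$\\
LIR (4,1) & $0.091$ & $0.646$\\
chequerboard lattice & $0.132$ & $0.5$\\
general graph & less than $0.612/c$ & $0.5$\\
\hline
\end{tabular}
\end{center}

Our starting point is the splitting of the Hamiltonian into two non-negative parts, which was used in \cite{M18} up to the critical density. For the chain we combine the local reflections of Drescher and Mielke \cite{DM} with lower bounds from small clusters. Such bounds go back to Anderson \cite{And}; see \cite{NKO} for an application to flat bands. The cluster inequalities are certified by a table of integers that can be checked by hand. No numerical diagonalisation enters the proofs.

\subsection{The hard core Hubbard model on line graphs}

Let $G$ be a finite simple graph whose edge set is partitioned into $F$ cycles of length four. From now on a \emph{cycle} is a member of this partition. The graphs in the main theorem of \cite{FM} are of this type, with $F=\vert F_1(G)\vert$, but we need no embedding in a plane or torus. Let $d$ be the largest number of cycles through a vertex; we assume $d\ge2$. A \emph{contact} of a cycle $C$ is a pair $(x,C')$ where $C'\neq C$ and $x$ is a common vertex of $C$ and $C'$. Let $c$ be the largest number of contacts of a cycle. If any two cycles share at most one vertex, this is the number $c$ used above.

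The sites of the line graph are the edges $f$ of $G$. The hard core operators $b_f$ commute on different sites and obey $b_f^2=0$ and $b_fb_f^\dagger+b_f^\dagger b_f=1$. The Hamiltonian is
\[
H=\sum_{\{f,f'\}:\,\vert f\cap f'\vert=1}t_{ff'}\big(b_f^\dagger b_{f'}+b_{f'}^\dagger b_f\big),
\]
with $t_{ff'}=t>0$ if $f$ and $f'$ belong to the same cycle and $t_{ff'}=t'$ otherwise. We put $s=t'/t\in[0,1]$.

For a vertex $x$ of $C$ let $p_{C,x}=b_f+b_{f'}$, where $f,f'$ are the edges of $C$ at $x$. Define $B_x=\sum_{C\ni x}p_{C,x}$ and
\[
h_C=\sum_{x\in C}p_{C,x}^\dagger p_{C,x},\qquad K_0=\sum_Ch_C,\qquad K_1=\sum_xB_x^\dagger B_x,\qquad
V=\sum_x\sum_{C\neq C'\ni x}p_{C',x}^\dagger p_{C,x}.
\]
For $N$ particles we work with
\begin{equation}
K=H/t+2N=K_0+sV=(1-s)K_0+sK_1.\label{K}
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
0\le K_1\le dK_0.\label{CS}
\end{equation}

\subsection{Example: The chequerboard chain}

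Take squares $C_1,\dots,C_F$, each with a left, right, upper and lower vertex, and identify the right vertex of $C_j$ with the left vertex of $C_{j+1}$. The line graph is the open chequerboard chain. For the periodic chain the index is taken modulo $F$. Here $d=2$ and $c\le2$.

\subsection{Ground states up to the critical density}

Consider a single cycle, drop the index $C$ and number the edges cyclically. The eigenvalues of $h$ for $0,1,2,3,4$ particles are
\begin{equation}
\{0\},\quad\{0,2,2,4\},\quad\{e,4,4,4,4,8-e\},\quad\{4,6,6,8\},\quad\{8\},\label{spec}
\end{equation}
where $e=4-2\sqrt2=1.1715\ldots$ The lowest states with one and two particles are
\[
\psi=\tfrac12(b_1^\dagger-b_2^\dagger+b_3^\dagger-b_4^\dagger)\ket0,\qquad
\theta=\Big[\tfrac12(b_1^\dagger b_3^\dagger+b_2^\dagger b_4^\dagger)-\tfrac1{2\sqrt2}(b_1^\dagger+b_3^\dagger)(b_2^\dagger+b_4^\dagger)\Big]\ket0 .
\]
Every $p_x$ annihilates $\psi$ and the vacuum. By (\ref{K}), for $N\le F$ and $s<1$ the ground states are therefore spanned by products of these two states, as found in \cite{M18}.

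We need a few more formulae. Let $\alpha_x$ be the one particle state with amplitude $\frac12$ on the two edges at $x$ and $-\frac12$ on the other two. Let $\beta$ have amplitude $\frac12$ on all edges, and let $\chi_x=p_x^\dagger\psi$. These are normalised eigenstates of $h$ with eigenvalues $2$, $4$ and $4$. Let $x,y$ be adjacent vertices, and choose the sign of $\psi$ to be positive on the edge $\{x,y\}$. Direct calculation gives
\begin{equation}
p_x\theta=-\tfrac12\alpha_x-\tfrac{\sqrt2-1}2\beta,\qquad
p_x\chi_x=\psi-\alpha_y,\qquad
p_y\chi_x=\tfrac12(\psi-\alpha_x-\alpha_y-\beta).\label{elem}
\end{equation}
In particular $p_x\theta\perp\psi$ and $\Vert p_x\theta\Vert^2=e/4$.

\section{One hard core boson above the critical density}

From now on $N=F+1$, and $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $K$. The energies are $t(\lambda_k-2N)$. Let $\varphi_C$ be the product state with the pair $\theta$ on $C$ and $\psi$ on all other cycles. Let $P_0$ project onto the span $\Omega_0$ of the $\varphi_C$, and let $P_1=1-P_0$.

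By (\ref{spec}), the lowest eigenvalue of $K_0$ is $e$, with eigenspace $\Omega_0$. The eigenvalue $2e$ belongs to the states with two pairs $\theta$, one empty cycle and $\psi$ elsewhere. All other eigenvalues are at least $e+2$.

\medskip\noindent\textbf{Lemma 1} \textit{We have $P_0KP_0=eP_0$ and $\Vert P_1KP_0\Vert\le\kappa:=\frac s2\sqrt{ce}$.}

\medskip\noindent\textit{Proof:} The vector $V\varphi_C$ is a sum over the contacts $(x,C')$ of the states with $p_x\theta$ on $C$, $\chi_x$ on $C'$ and $\psi$ elsewhere. Each has squared norm $e/4$ and is orthogonal to $\Omega_0$. Terms with different ordered pairs $(C,C')$ are orthogonal.

Two terms with the same pair and vertices $x\neq y$ have scalar product $\langle p_x\theta,p_y\theta\rangle\langle\chi_x,\chi_y\rangle$. The second factor vanishes if $x,y$ are opposite in $C'$. Otherwise it equals $\frac12$, and $x,y$ are opposite in $C$ because the cycles share no edge. Then the first factor is negative by (\ref{elem}). Hence the $V\varphi_C$ are mutually orthogonal and $\Vert V\varphi_C\Vert^2\le ce/4$.\eop

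The next lemma is an operator form of Cantelli's inequality.

\medskip\noindent\textbf{Lemma 2} \textit{Let $A$ be Hermitian and let $P$ be a projector of rank $m$ with $PAP=eP$ and $\Vert(1-P)AP\Vert\le\kappa$. Suppose that at most $m$ eigenvalues of $A$ are smaller than $e+\hat g$, where $\hat g>0$. Then the $m$ lowest eigenvalues lie in $[e-\kappa^2/\hat g,e]$, and every $\Psi$ in the span of their eigenvectors obeys $\Vert(1-P)\Psi\Vert\le(\kappa/\hat g)\Vert P\Psi\Vert$.}

\medskip\noindent\textit{Proof:} The upper bound is the min-max principle. Let $\Pi$ project onto the span, let $\phi=P\phi$ be normalised and let $a=\kappa^2/\hat g$. Then
\[
(\hat g+a)^2\Vert(1-\Pi)\phi\Vert^2\le\Vert(A-e+a)\phi\Vert^2\le\kappa^2+a^2,
\]
so $\Vert\Pi\phi\Vert^2\ge\hat g^2/(\hat g^2+\kappa^2)$. As $P$ and $\Pi$ have equal rank, the same bound holds for $\Vert P\Psi\Vert^2$ if $\Psi=\Pi\Psi$ is normalised. This is the second claim. For an eigenvector with eigenvalue $\lambda$ we have $(\lambda-e)P\Psi=PA(1-P)\Psi$, which gives the lower bound.\eop

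\subsection{Graphs with a local reflection symmetry}\label{local}

We call $G$ \emph{locally symmetric} if every cycle has two opposite vertices that belong to no other cycle. We call them upper and lower, and the other two left and right. The chain, both LIR and the rhombi stars of \cite{FM} are examples. The reflection $S_C$, which exchanges the upper and lower edges of $C$, commutes with $K_0$ and $K_1$ \cite{DM}. A joint eigenspace of all $S_C$ is a \emph{sector}, and in a sector each cycle is \emph{even} or \emph{odd}. The state $\varphi_C$ lies in the sector $\mathcal H_C$ in which only $C$ is even. All other sectors are orthogonal to $\Omega_0$.

The upper edge $\uparrow$ and the lower edge $\downarrow$ at the left vertex form the left \emph{dimer} of a cycle. We use the basis
\[
\ket0,\qquad\ket1=\tfrac1{\sqrt2}(b_\uparrow^\dagger+b_\downarrow^\dagger)\ket0,\qquad\ket2=b_\uparrow^\dagger b_\downarrow^\dagger\ket0,\qquad\ket\sigma=\tfrac i{\sqrt2}(b_\uparrow^\dagger-b_\downarrow^\dagger)\ket0 .
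\]
For the right dimer we use the same formulae with $b^\dagger$ replaced by $-b^\dagger$. The operator $p=b_\uparrow+b_\downarrow$ annihilates $\ket0$ and $\ket\sigma$. It lowers the labels $1$ and $2$ by one, with a factor $\sqrt2$ on the left and $-\sqrt2$ on the right. A state $\ket{ab}$ of a cycle is odd if and only if exactly one label is $\sigma$. \emph{An odd cycle therefore carries at least one particle.}

Let $u$ be the sum of $p_x^\dagger p_x$ over the upper and lower vertex. Its diagonal is the particle number $n$ of the cycle. Its off-diagonal elements are $-1$ for
\begin{equation}
10\leftrightarrow01,\quad21\leftrightarrow12,\quad\{20,02\}\leftrightarrow\{11,\sigma\sigma\},\quad0\sigma\leftrightarrow\sigma0,\quad2\sigma\leftrightarrow\sigma2\label{moves}
\end{equation}
and zero otherwise; the third entry stands for four transitions. For $0\le\tau\le1$ let
\[
h^{(\tau)}=u+\tau\big(p_{\rm left}^\dagger p_{\rm left}+p_{\rm right}^\dagger p_{\rm right}\big),\qquad\epsilon(\tau)=2+2\tau-2\sqrt{1+\tau^2}.
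\]
From (\ref{moves}) one reads off the eigenvalues of $h^{(\tau)}$:
\begin{equation}
\begin{array}{c|c|c}
n&\text{even}&\text{odd}\\\hline
0&0&\\
1&2\tau,\ 2+2\tau&0,\ 2\\
2&\epsilon(\tau),\ 2+2\tau,\ 2+2\tau,\ 4+4\tau-\epsilon(\tau)&2+2\tau,\ 2+2\tau\\
3&2+4\tau,\ 4+4\tau&2+2\tau,\ 4+2\tau\\
4&4+4\tau&
\end{array}\label{spectau}
\end{equation}
The function $\epsilon$ is increasing and concave, and $e\tau\le\epsilon(\tau)\le2\tau$.

\medskip\noindent\textbf{Proposition 1} \textit{Let $G$ be locally symmetric and $0\le s\le1$. Then $\lambda_{F+1}\ge2\epsilon(1-s)$, and the second eigenvalue of $K$ in each $\mathcal H_C$ is at least $2+\epsilon(1-s)$.}

\medskip\noindent\textit{Proof:} Let $\tau=1-s$. Dropping $sB_x^\dagger B_x$ at all left and right vertices gives $K\ge\sum_Ch_C^{(\tau)}$. Consider the product eigenstates of the right hand side. Some cycle holds at least two particles, which costs either $\epsilon(\tau)$ or at least $2+2\tau\ge2+\epsilon(\tau)\ge2\epsilon(\tau)$. A total energy below $2\epsilon(\tau)$ requires the first alternative and $\psi$ on all other cycles, so there are at most $F$ such states. In $\mathcal H_C$ the first alternative can only occur on $C$. Every other cycle then holds one particle and costs $2$ unless it is in the state $\psi$.\eop

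\subsection{Main result}

\noindent\textbf{Theorem 1} \textit{Let $N=F+1$ and assume one of the following.}
\begin{enumerate}
\item[(a)] \textit{$G$ is arbitrary and $0\le s<\frac12$. Put $g=e-\min\{2es,\frac{25}2(d-1)s^2\}$.}
\item[(b)] \textit{$G$ is locally symmetric and $0\le s<1-\frac{\sqrt2}4=0.646\ldots$ Put $g=2\epsilon(1-s)-e$.}
\item[(c)] \textit{The lattice is a chequerboard chain and $0\le s\le1$. Either the chain is open, $F\ge2$ and $g=0.009+0.7(1-s)$, or it is periodic, $F\ge18$ and $g=0.09+0.7(1-s)$.}
\end{enumerate}
\textit{Put $\hat g=g$ in case (a) and $\hat g=2+\epsilon(1-s)-e$ in cases (b) and (c). Then $g>0$, and with $\kappa^2=ces^2/4$ the following holds.}
\begin{enumerate}
\item \textit{The $F$ lowest eigenvalues satisfy $e-\kappa^2/\hat g\le\lambda_1\le\lambda_F\le e$.}
\item \textit{They are separated from the rest of the spectrum by $\lambda_{F+1}-\lambda_F\ge g$.}
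\item \textit{Every $\Psi$ in the span of the corresponding eigenstates satisfies}
\[
\Vert P_0\Psi\Vert^2\ge\frac{\hat g^2}{\hat g^2+\kappa^2}\,\Vert\Psi\Vert^2 .
\]
\textit{In case (a) we also have $\Vert P_0\Psi\Vert^2\ge\frac{1-2s}{1-s}\Vert\Psi\Vert^2$, independently of $c$.}
\end{enumerate}

\noindent\textit{Proof of case (a):} By Lemmas 1 and 2 and the min-max principle, all claims but the last follow from
\begin{equation}
P_1KP_1\ge(e+g)P_1.\label{P1}
\end{equation}
From (\ref{K}) we have $K\ge(1-s)K_0\ge(1-s)e(2-P_0)$. This gives (\ref{P1}) with $g=e-2es$. Together with $\lambda_F\le e$ it also gives the last claim.

It remains to prove $P_1KP_1\ge(2e-\delta)P_1$ for $\delta=\frac{25}2(d-1)s^2$, where we may assume $\delta\le2e$. Let $Q$ project onto the eigenspace $K_0=2e$. We have $QVQ=0$, since $p_x$ annihilates $\psi$ and the vacuum and $p_x\theta\perp\psi$. By (\ref{CS}), the spectrum of
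\begin{equation}
W=K_0^{-1/2}VK_0^{-1/2}\label{W}
\end{equation}
lies in $[-1,d-1]$. Hence $W^2\le d-1+(d-2)W$ and $\Vert WQ\Vert^2\le d-1$.

For $\Psi\perp\Omega_0$ put $q=\Vert Q\Psi\Vert$ and $r=\Vert K_0^{1/2}(1-Q)\Psi\Vert$. Then $\Vert(1-Q)\Psi\Vert^2\le r^2/(e+2)$, and therefore
\[
\langle\Psi,(K-2e+\delta)\Psi\rangle\ge\delta q^2-2s\sqrt{2e(d-1)}\,qr+\Big(1-s-\frac{2e-\delta}{e+2}\Big)r^2 .
\]
Using $\delta\ge\frac{25}2s^2$ and minimising over $s$, the last bracket is at least
\[
\frac{2-e}{2+e}-\frac{2+e}{50}>0.197>\frac{4e}{25}.
\]
Its product with $\delta$ is thus at least $2e(d-1)s^2$, and the form is non-negative.\eop

\noindent\textit{Proof of case (b):} As $\epsilon(\sqrt2/4)=e/2$, we have $g>0$. Each $\mathcal H_C$ contains $\varphi_C$ and hence an eigenvalue not larger than $e$. By Proposition 1 these are the $F$ lowest eigenvalues, and statement 2 holds. Proposition 1 also allows us to apply Lemma 2 with $m=1$ in each $\mathcal H_C$. Since $P_0$ preserves the sectors, statements 1 and 3 follow.\eop

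\noindent\textit{Remarks:} In case (a), inequality (\ref{P1}) and Lemma 1 give the slightly sharper bound $\lambda_1\ge e-2\kappa^2/(g+\sqrt{g^2+4\kappa^2})$. The three estimates of \cite{FM} are no stronger than this bound and statements 2 and 3, taken with $g=\hat g=e-3.127\,c^2s^2$ and $\kappa^2=0.31\,cs^2$. Since $25/8<3.127$ and $e/4<0.31$, we improve on all three even inside the range (\ref{old}), provided that cycles share at most one vertex and $4(d-1)\le c^2$. This includes the four lattices listed in the introduction.

\subsection{Proof for the chequerboard chain}

For the chain,
\[
K_1=\sum_ju_j+\sum_jJ_{j,j+1},
\]
where $J_{j,j+1}=B_x^\dagger B_x$ at the common vertex of $C_j$ and $C_{j+1}$. The open chain has an additional term $p^\dagger p$ at either end. The operator $J$ acts on the labels $b,b'$ of the two dimers at the vertex as follows.
\begin{itemize}
\item Its diagonal element is $2$ times the number of labels among $b,b'$ that equal $1$ or $2$.
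\item Its off-diagonal elements are $-2$ between $(b,b')$ and $(b\mp1,b'\pm1)$ if all four labels lie in $\{0,1,2\}$, and zero otherwise.
\end{itemize}
These rules and (\ref{moves}) do not distinguish left from right. The core of the proof is the following bound.

\medskip\noindent\textbf{Proposition 2} \textit{For the chains of case (c) and $N=F+1$, we have $K_1\ge1.09$ in every sector other than the $\mathcal H_C$.}

\medskip
We first show that an odd cycle acts on an even neighbour like a repulsive potential. This cuts the chain into blocks of even cycles, which are then bounded by clusters of two cycles. The decimal coefficients in all operators below are exact.

Let $\rho$ be the diagonal operator on a dimer with
\[
\rho(0)=\rho(\sigma)=0,\qquad\rho(1)=1.13,\qquad\rho(2)=0.95 .
\]
On an odd cycle let $\nu=0$, $0.61$, $1.09$ for one, two, three particles. Put $\ket-=\ket{0\sigma}-\ket{\sigma0}$ and
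\[
w=\tfrac12\ket-\bra-+1.39\,\ket{1\sigma}\bra{1\sigma}+0.91\,\ket{2\sigma}\bra{2\sigma},
\]
and let $\bar w$ be the mirror image of $w$. On odd states, $u=\ket-\bra-$ for one particle and $u\ge2$ for more. Hence
\begin{equation}
u\ge\nu+w+\bar w\qquad\text{on an odd cycle.}\label{odd}
\end{equation}

\medskip\noindent\textbf{Lemma 3} \textit{On a dimer together with an odd cycle to its right, $J+w\ge\rho$.}

\medskip\noindent\textit{Proof:} The operator $J+w-\rho$ is block diagonal. Two of its blocks are tridiagonal:
\[
\begin{array}{l|l|l}
\text{states}&\text{diagonal}&\text{off-diagonal}\\\hline
(1;\sigma0),\,(1;0\sigma),\,(0;1\sigma)&1.37,\ 1.37,\ 3.39&-0.5,\ -2\\
(2;\sigma0),\,(2;0\sigma),\,(1;1\sigma),\,(0;2\sigma)&1.55,\ 1.55,\ 4.26,\ 2.91&-0.5,\ -2,\ -2
\end{array}
\]
Gaussian elimination gives the pivots $1.37$, $1.187\ldots$, $0.021\ldots$ for the first and $1.55$, $1.388\ldots$, $1.379\ldots$, $0.010\ldots$ for the second, so both are positive. The other states with $\rho\neq0$ are $(2;1\sigma)$, $(1;2\sigma)$, $(2;2\sigma)$ and $(a;\sigma1)$, $(a;\sigma2)$ with $a=1,2$. They span an invariant subspace on which $J\ge2>\rho$. On the remaining states $\rho=0$.\eop

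Next consider two neighbouring even cycles. Quantities of the second one are primed, and $\rho,\rho'$ act on the two outer dimers. Define
\begin{align*}
A_1&=u+u'+2J-0.6\,(n+n'-2),\\
A_2&=2\rho+2u+u'+2J-1.2\,n-0.6\,n'+1.31,\\
A_3&=\rho+u+J+u'+\rho'-0.48-0.61\,(n+n'-2).
\end{align*}
All three conserve $n+n'$.

\medskip\noindent\textbf{Lemma 4} \textit{We have $A_1\ge0$ and $A_2\ge0$. For $n+n'\in\{2,3\}$ we also have $A_3\ge0$.}

\medskip\noindent\textit{Proof:} The matrices are real symmetric with non-positive off-diagonal elements. Such a matrix $A$ is non-negative if some vector $\Phi$ with positive entries satisfies $A\Phi\ge0$ entrywise. This standard criterion is Gershgorin's theorem for the matrix $(\Phi_i^{-1}A_{ij}\Phi_j)$.

For $2\le n+n'\le4$, table \ref{cert} lists such vectors together with $A\Phi$. In the table the state of each cycle is written with the \emph{outer label first}, so that $J$ acts on the two second labels. For example, the entry of $A_2\Phi$ at $(01,01)$ is
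\[
10.51\cdot1000-2\cdot614-765-4\cdot1214-4\cdot909=25 .
\]

For the other particle numbers we take $\Phi=1$ and consider row sums. On even states the row sums of $u$ are $2(n-2)_+$. Those of $J$ are non-negative, and they are at least $2$ if one inner label is $2$ or $\sigma$ and the other is $1$ or $2$. This settles $n+n'\le1$.

For $n+n'\ge5$ the row sums of $A_1$ are at least $2(n+n'-4)-0.6(n+n'-2)>0$. Those of $A_2-2\rho-2J$ equal
\[
4(n-2)_++2(n'-2)_+-1.2\,n-0.6\,n'+1.31 .
\]
This is positive except for $(n,n')=(2,3)$, where it is $-0.89$. In that case the inner label of the second cycle is $1$ or $2$. If the first cycle is in the state $20$ or $11$, then $2\rho$ adds at least $1.9$. If it is in $02$ or $\sigma\sigma$, then $2J$ adds at least $4$.\eop

\begin{table}[t]
\centering\small
\begin{tabular}{cc|rl|rl|rl|rl}
\hline
$\xi$&$\eta$&\multicolumn{2}{c|}{$A_1$}&\multicolumn{2}{c|}{$A_2$ at $(\xi,\eta)$}&\multicolumn{2}{c|}{$A_2$ at $(\eta,\xi)$}&\multicolumn{2}{c}{$A_3$}\\
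\hline\hline
20&00&1&(0)&913&(3.53)&735&(0.85)&124&(1.28)\\
11&00&1&(0)&732&(2.44)&770&(0.7)&105&(2.25)\\
02&00&1&(0)&1214&(0.74)&909&(3.99)&180&(0.6)\\
$\sigma\sigma$&00&1&(0)&1462&(0.42)&780&(1.8)&200&(0)\\
10&10&1&(0)&450&(2.5)&&&49&(3.22)\\
10&01&1&(0)&614&(6.78)&765&(0.15)&91&(0.15)\\
01&01&1&(0)&1000&(25)&&&164&(3.28)\\
\hline
20&10&100&(1)&65&(6.65)&25&(1.25)&10&(9.9)\\
11&10&99&(0.6)&53&(22.21)&43&(17.31)&10&(11.7)\\
02&10&73&(3.2)&80&(17.8)&22&(9.74)&10&(0.4)\\
$\sigma\sigma$&10&83&(0.2)&100&(12)&15&(4.55)&10&(0.4)\\
20&01&57&(2.8)&26&(14.46)&35&(7.85)&10&(0.6)\\
11&01&64&(3.6)&23&(17.11)&59&(17.69)&10&(0.4)\\
02&01&26&(3.4)&25&(14.75)&21&(13.11)&10&(9.1)\\
$\sigma\sigma$&01&26&(0.4)&29&(9.99)&13&(3.83)&10&(9.1)\\
21&00&43&(0.2)&14&(4.54)&28&(1.28)&9&(13.74)\\
12&00&47&(1.8)&13&(9.61)&41&(2.91)&10&(21.4)\\
\hline
20&20&226&(0.8)&64&(2.04)&&&&\\
20&11&116&(1.8)&23&(5.03)&40&(0.8)&&\\
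20&02&92&(0.6)&18&(1.98)&63&(5.73)&&\\
20&$\sigma\sigma$&200&(3)&54&(4.94)&100&(6)&&\\
11&11&70&(8)&16&(8.52)&&&&\\
11&02&30&(0)&9&(7.73)&18&(2.78)&&\\
11&$\sigma\sigma$&59&(4.2)&24&(6.28)&27&(4.17)&&\\
02&02&15&(0)&11&(10.81)&&&&\\
02&$\sigma\sigma$&51&(0.8)&38&(2.98)&22&(0.62)&&\\
$\sigma\sigma$&$\sigma\sigma$&180&(2)&84&(5.64)&&&&\\
21&10&85&(0)&12&(2.12)&26&(4.82)&&\\
21&01&57&(4.6)&8&(2.08)&36&(7.16)&&\\
12&10&57&(0.6)&9&(0.33)&12&(0.84)&&\\
12&01&22&(3.6)&5&(10.85)&12&(3.72)&&\\
22&00&34&(3.2)&4&(9.64)&21&(1.11)&&\\
\hline
\end{tabular}
\caption{The vectors $\Phi$ of Lemma 4 for two, three and four particles, with the exact entries of $A_i\Phi$ in brackets. The states $\xi,\eta$ of the two cycles are both written with the outer label first. For $A_1$ and $A_3$ we take $\Phi(\eta,\xi)=\Phi(\xi,\eta)$.}
\label{cert}
\end{table}

For a block of $m$ consecutive even cycles let
\[
M_m=\rho_{\rm left}+\sum_{j=1}^mu_j+\sum_{j=1}^{m-1}J_{j,j+1}+\rho_{\rm right}\ge0,
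\]
with $\rho$ acting on the two outermost dimers. The \emph{surplus} $q$ of a set of cycles is its particle number minus its number of cycles.

\medskip\noindent\textbf{Lemma 5} \textit{If $q=0$, then $M_m\ge0.48$. If $q\ge1$, then $M_m\ge1.09$, except for $m=q=1$, where $M_1\ge0.61$.}

\medskip\noindent\textit{Proof:} For $m\ge3$ we have the identity
\[
M_m=\tfrac12A_2(1,2)+\tfrac12\sum_{j=2}^{m-2}A_1(j,j+1)+\tfrac12A_2(m,m-1)+0.49+0.6\,q,
\]
where the arguments name the first and the second cycle. So Lemma 4 applies. For $m=2$ and $q=0,1$ the claim is $A_3\ge0$. For $m=2$ and $q\ge2$ we use
\[
M_2\ge\tfrac14A_2(1,2)+\tfrac14A_2(2,1)+0.45\,(q+2)-0.655\ge1.145 .
\]
Finally $M_1\ge h^{(0.475)}$. By (\ref{spectau}) this is at least $0.95$ for $q=0$, at least $\epsilon(0.475)>0.73$ for $q=1$, and at least $2$ for $q\ge2$.\eop

\noindent\textit{Proof of Proposition 2:} If all cycles are odd, one of them holds two particles, and $K_1\ge\sum_ju_j\ge2$.

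Now let at least two cycles be even, and assume that the chain is open or has an odd cycle. Apply (\ref{odd}) to all odd cycles. Apply Lemma 3 or its mirror image wherever an even and an odd cycle meet. At an even end of an open chain use $p^\dagger p\ge\rho$. Dropping the unused non-negative terms leaves
\begin{equation}
K_1\ge\sum_{\text{maximal even blocks}}M_m+\sum_{\text{odd cycles}}\nu .\label{pieces}
\end{equation}
Call the blocks and the odd cycles \emph{pieces}. The right hand side conserves the surplus of each piece, and the surpluses add up to $1$. By Lemma 5 and the definition of $\nu$, a piece with $q\ge2$ contributes at least $1.09$, and two pieces with $q=1$ contribute at least $1.22$.

In the remaining case one piece has $q=1$ and all others have $q=0$. If that piece is a block with $m\ge2$, it contributes at least $1.09$. Otherwise it contributes at least $0.61$ and contains at most one even cycle. There is then another block, which contributes at least $0.48$. So (\ref{pieces}) is at least $1.09$ in all cases.

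It remains to treat the periodic chain with all cycles even. Here $K_1=\sum_jL_j$ with $L_j=J_{j,j+1}+\frac12(u_j+u_{j+1})\ge0$, and Lemma 4 gives $L_j\ge0.3(n_j+n_{j+1}-2)$. On the twelve states with $n_j+n_{j+1}=2$, the operator $L_j$ is a graph Laplacian with weights at least $\frac12$. In the notation of the table, this graph contains the closed path
\begin{gather*}
(20,00),\ (11,00),\ (10,01),\ (10,10),\ (01,10),\ (00,11),\\
(00,20),\ (00,\sigma\sigma),\ (00,02),\ (01,01),\ (02,00),\ (\sigma\sigma,00).
\end{gather*}
Its spectral gap is therefore at least $1-\cos(\pi/6)>0.13$. Let $Q_j$ project onto the constant vector on these twelve states. Considering each particle number separately, we obtain
\[
L_j\ge0.17\,(n_j+n_{j+1}-2)+0.13\,(1-Q_j).
\]
The constant vector is $3^{-1/2}\sum_{n=0}^2\omega_n\otimes\omega_{2-n}$, where $\omega_n$ is the normalised sum of the even basis states of a cycle with $n$ particles. This form gives $\Vert Q_jQ_{j+1}\Vert=\frac13$. Hence $Q_j+Q_{j+1}\le\frac43$ and $\sum_j(1-Q_j)\ge F/3$. We conclude that $K_1\ge0.34+0.13\,F/3$, which exceeds $1.09$ for $F\ge18$.\eop

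\noindent\textit{Proof of case (c) of Theorem 1:} Let $\gamma=2e(1-s)+1.09\,s$. In the sectors of Proposition 2 we have $K_0\ge2e$, and therefore $K\ge\gamma$. By Proposition 1 the second eigenvalue in $\mathcal H_C$ is at least $2+e(1-s)>\gamma$. Thus $\lambda_{F+1}\ge\gamma$.

For an upper bound in $\mathcal H_C$ we dress the pair on $\ell$ sides, with $\ell=1$ for the open chain and $\ell=2$ for the periodic chain. We take
\[
\Psi=\sqrt2\,\ket X+\sum_{\text{sides}}\Big(\ket Y\ket-+\ket y\ket{1\sigma}+\ket{00}\ket z\Big).
\]
The first factor refers to $C$ and the second to its right neighbour; for a left neighbour all labels are mirrored. Cycles not displayed are in the state $(\ket{0\sigma}+\ket{\sigma0})/\sqrt2$, which is $\psi$ up to a phase. The vectors $X$ and $Y$ are given in the basis $20,11,02,\sigma\sigma$, and
\[
Y=(1,2,4,2),\qquad\ket y=7\ket{10}+15\ket{01},\qquad\ket z=8\ket{2\sigma}+2\ket{\sigma2}.
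\]
The rules for $u$ and $J$ give
\begin{gather*}
\Vert\Psi\Vert^2=2\Vert X\Vert^2+392\,\ell,\qquad\langle\Psi,K_0\Psi\rangle=2\langle X,hX\rangle+2236\,\ell,\\
\langle\Psi,V\Psi\rangle=-4\ell\,\big[7(X_{11}+2)+15(X_{02}+4+8)\big].
\end{gather*}
With the following choices of $X$ we find
\[
\begin{array}{c|c|c|c|c|c}
\ell&X&\langle X,hX\rangle&\Vert\Psi\Vert^2&\langle\Psi,K_0\Psi\rangle&\langle\Psi,K_1\Psi\rangle\\\hline
1&(24,12,29,57)&5716&10012&13668&10816\\
2&(28,14,28,55)&5770&10362&16012&10316
\end{array}
\]
Hence the lowest eigenvalue in each $\mathcal H_C$ is at most $1.37(1-s)+1.081\,s$ for the open chain and at most $1.55(1-s)+s$ for the periodic chain. In both cases this is at most $\gamma-g$. This proves statement 2 and shows that the $F$ lowest states are the ground states of the $\mathcal H_C$. Statements 1 and 3 follow as in case (b).\eop

\noindent\textit{Remark:} At $s=1$ our upper bounds $1.081$ and $1$ are close to the values $1.080$ and $0.9835$ obtained numerically in \cite{DM} for a pair at the end and in the bulk of a chain.

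\subsection{Implications for the localisation of the pair}

The degeneracy statement below follows the symmetry argument of \cite{DM,FM}.

\medskip\noindent\textbf{Corollary} \textit{In cases (b) and (c) the lowest band has an orthonormal basis of eigenstates $\Psi_C$ with $P_0\Psi_C$ proportional to $\varphi_C$. If the symmetries of the lattice permute the cycles transitively, as they do for the periodic chain, the ground state is exactly $F$ fold degenerate. In case (c), including $t'=t$, we have $\vert\langle\varphi_C,\Psi_C\rangle\vert^2>\frac12$ and}
\[
\Vert\Pi_r\Psi_C\Vert^2\le\Big(\frac{12s^2}{1+12s^2}\Big)^r\qquad(r\ge1).
\]
\textit{Here $1-\Pi_r$ projects onto the states in which all cycles at distance at least $r$ from $C$ are in the state $\psi$.}

\medskip\noindent\textit{Proof:} Let $\Psi_C$ be the ground state in $\mathcal H_C$ and $\lambda\le e$ its eigenvalue. It is proportional to the projection of $\varphi_C$ onto the band, so the symmetries permute the $\Psi_C$ up to phases. In case (c) we have $\hat g^2\ge(2-e)^2>e/2\ge\kappa^2$, which gives the overlap.

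An odd cycle in a state orthogonal to $\psi$ has $u\ge2$. Hence $\Pi_rK\Pi_r\ge2\Pi_r$ on $\mathcal H_C$, and the eigenvalue equation yields
\[
(2-\lambda)\Vert\Pi_r\Psi_C\Vert\le s\Vert\Pi_rV(1-\Pi_r)\Psi_C\Vert\le2\sqrt2\,s\,\Vert(\Pi_{r-1}-\Pi_r)\Psi_C\Vert,
\]
with $\Pi_0=1$. Indeed, only the hops from distance $r-1$ to distance $r$ contribute. There are at most two of them, each has norm at most $\Vert p_x\Vert\,\Vert\chi_x\Vert=\sqrt2$ on these states, and they vanish on the range of $1-\Pi_{r-1}$. As $8/(2-e)^2<12$, the numbers $x_r=\Vert\Pi_r\Psi_C\Vert^2$ satisfy $x_r\le12s^2(x_{r-1}-x_r)$.\eop

\subsection{The chequerboard lattice}

The two dimensional chequerboard lattice has no local reflection symmetry, and we now show that this makes the pair mobile. Its cycles are indexed by $\mathbb Z^2/\Lambda$, where $\Lambda$ is the lattice of periods. Each cycle shares one vertex with each of its four neighbours; we call these connections \emph{bonds}. We assume that all non-zero periods have $\ell^1$-length at least six. The signs of the $\psi$ are chosen translation invariant. There are $F$ allowed momenta $k\in(-\pi,\pi]^2$. By Theorem 1, for $s<\frac12$ the projector $P_0$ maps the lowest band bijectively onto $\Omega_0$. So the band contains one eigenvalue $\lambda(k)$ for each $k$.

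\medskip\noindent\textbf{Theorem 2} \textit{There is a constant $\Gamma\approx3.37\cdot10^{-4}$ such that}
\[
\lambda(k)-\lambda(0)=\big(\Gamma s^5+O(s^6)\big)\,(4-2\cos k_1-2\cos k_2),
\]
\textit{uniformly in $k$ and $\Lambda$. In particular there is an $s_0>0$, independent of the size of the lattice, such that the ground state is unique for $0<s<s_0$.}

\medskip\noindent\textit{Proof:} Let $R(z)=P_1(z-K_0)^{-1}$ and $T_n(z)=P_0V(R(z)V)^{n-1}P_0$ for complex $z$ with $\vert z-e\vert\le e/2$. Since $d=2$, the operator (\ref{W}) has norm at most $1$. Also $\Vert K_0R(z)\Vert\le4$. Hence $\Vert T_n(z)\Vert\le4^{n-1}e$ for every size of the lattice.

By Theorem 1, $\lambda(k)=e+O(s^2)$. Put $a_n(C,z)=\langle\varphi_C,T_n(z)\varphi_0\rangle$. Eliminating the $P_1$ component from the eigenvalue equation gives, for small $s$,
\[
\lambda(k)=e+\Sigma(k,\lambda(k)),\qquad\Sigma(k,z)=\sum_{n\ge2}s^n\sum_Ca_n(C,z)\cos(k\cdot C).
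\]
Here we used that $T_n(z)$ is a symmetric and translation invariant matrix. The coefficient $a_n(C,z)$ vanishes if $C$ is more than $n$ bonds away from $0$. So the terms with $n\ge6$ contribute $O(s^6\vert k\vert^2)$ to $\Sigma(k,z)-\Sigma(0,z)$. By Cauchy's estimate, $\partial_z\Sigma=O(s^2)$ near $z=e$. It therefore suffices to show the following for $C\neq0$ and $n\le5$: the coefficient $a_n(C,z)$ vanishes unless $n=5$ and $C$ is a neighbour of $0$, and in that case $a_5(C,e)=-\Gamma$.

Expand $a_n$ into sequences of hops. Suppose that all hops involving the cycle $0$ use parallel bonds. The reflection of this cycle in the corresponding diagonal commutes with all hops of the sequence and with $R(z)$. As $\theta$ is even and $\psi$ is odd, the term vanishes. The same holds for $C$. So both cycles must be touched by a horizontal and a vertical bond.

The bonds used, counted with multiplicity, form a path from $0$ to $C$ together with closed paths. For $n\le5$ this forces $n=5$ and $C$ to be a neighbour of $0$, with two possibilities.
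\begin{enumerate}
\item[(i)] The bond between $0$ and $C$ is used once, and one perpendicular bond at each of the two cycles is used twice.
\item[(ii)] The bond between $0$ and $C$ is used twice, and the other three bonds of an elementary square $0,D,D',C$ of $\mathbb Z^2$ are used once.
\end{enumerate}
In (i) the two choices of the perpendicular bond at $0$ cancel. To see this, reflect the cycle $0$ in the diagonal pointing to $C$ and exchange its two perpendicular neighbours. This maps one choice to the other, fixes $\varphi_0$ and changes the sign of $\varphi_C$.

In (ii) we temporarily choose all four $\psi$ positive on the edges of the face that the four cycles enclose. Since $p_x\psi=0$, the first hop at a cycle that starts in $\psi$ must enter it, and the last hop at a cycle that ends in $\psi$ must leave it. Only three time orderings remain:
\[
0\to D\to D'\to C\to0\to C,\qquad0\to C\to0\to D\to D'\to C,\qquad0\to C\to D'\to D\to0\to C.
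\]
Each of $D,D'$ has energy $4$ between its two hops and contributes a factor $\frac12$ by (\ref{elem}). Let $E_j$ project onto the one particle states of a cycle with $h=j$. For adjacent $x,y$, equation (\ref{elem}) gives
\[
\langle p_x\chi_x,E_jp_y\theta\rangle=\tfrac12\delta_{j,2},\qquad\langle p_y\chi_x,E_jp_x\theta\rangle=\mu_j,\qquad\mu_0=0,\quad\mu_2=\tfrac14,\quad\mu_4=\tfrac{\sqrt2-1}4 .
\]

In the first ordering the cycles $0$ and $C$ contribute $\frac12$ and $\mu_j$, and the intermediate energies are $6,6,6,4+j$. The second ordering gives the same factors in reverse. In the third the two cycles contribute $\mu_i$ and $\mu_j$, and the energies are $4+i$, $4+i+j$, $4+i+j$, $4+j$. Each term has four negative denominators. Put $v_j=\mu_j/(4+j-e)$. Adding the two squares adjacent to the bond, we obtain
\[
\Gamma=\frac{v_2+v_4}{2(6-e)^3}+\frac12\sum_{i,j\in\{2,4\}}\frac{v_iv_j}{(4+i+j-e)^2}>0 .
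\]
With the translation invariant signs, the states $\psi$ of neighbouring cycles have opposite signs on the edges of a common adjacent face. Hence $a_5(C,e)=-\Gamma$.\eop

\section{Potential improvements and open questions}

\subsection{General graphs}

For $s<\frac12$, Theorem 1 gives a gap of at least $e(1-2s)$ on every graph. No bound that is uniform in the graph can hold much further.

\medskip\noindent\textbf{Proposition 3} \textit{There are connected planar graphs $G_n$, composed of corner sharing squares, such that $\lambda_{F+1}-\lambda_F\to0$ as $n\to\infty$ for every $s\in[0.52,0.9]$.}

\medskip\noindent\textit{Proof:} Take an open chain of $3+6n$ squares, $n\ge2$. Call the first three the head and the others the tail. At each of the ten vertices $x$ of the head attach a set $\mathcal P(x)$ of $n$ pendant squares. Then $F=16n+3$. We show that $\lambda_F\ge2e(1-s)$ and $\lambda_{F+1}\le2e(1-s)+O(1/n)$.

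The last square $C$ of the tail has one contact. So $\Vert V\varphi_C\Vert^2=e/4$, and $V\varphi_C$ lies in the spectral subspace $K_0\ge6$. Let $\Psi=a\varphi_C+\Psi'$ with $\Psi'\perp\Omega_0$, and let $r$ be the norm of the component of $\Psi'$ in that subspace. Using $K\ge(1-s)K_0$ for $\Psi'$ gives
\[
\langle\Psi,(K-2e(1-s))\Psi\rangle\ge e(2s-1)\vert a\vert^2-s\sqrt e\,\vert a\vert r+(1-s)(6-2e)r^2 .
\]
This is non-negative if $4(2s-1)(1-s)(6-2e)-s^2\ge0$. That expression is concave in $s$ and positive at $0.52$ and $0.9$. The vectors $\Psi$ form a space of codimension $F-1$, so $\lambda_F\ge2e(1-s)$.

Now consider the span of the product states with two pairs $\theta$ on the head, one empty cycle in the tail and $\psi$ elsewhere. Its dimension is $18n\ge F+1$. For a normalised $\Theta$ in this span let
\[
\zeta=\frac1n\sum_{x\in\text{head}}\ \sum_{C'\in\mathcal P(x)}p_{C',x}^\dagger B_x\Theta .
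\]
The summands have bounded norm and bounded $K_0$-energy. They are orthogonal to each other and to $\Theta$. Hence $\Vert\zeta\Vert^2$ and $\langle\zeta,K_0\zeta\rangle$ are $O(1/n)$.

For a vertex $x$ of the head, the second formula in (\ref{elem}) gives $B_x\zeta=B_x\Theta+O(n^{-1/2})$. The remaining vertices together contribute at most $\langle\zeta,K_0\zeta\rangle$ to $\sum_x\Vert B_x(\Theta-\zeta)\Vert^2$. So in the state $\Theta-\zeta$ the expectation of $K_1$ is $O(1/n)$ and that of $K_0$ is $2e+O(1/n)$, uniformly in $\Theta$. The min-max principle completes the proof.\eop

\subsection{Specific lattices}

The condition $F\ge18$ was used only to bound the sector in which all cycles are even. For shorter periodic chains we obtain only the range of case (b). The gaps $0.009\,t$ and $0.09\,t$ for the homogeneous chain do not depend on its length, but we do not expect them to be close to the true values. Larger clusters should improve them.

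The homogeneous case in two dimensions remains open. For the LIR the sectors of section \ref{local} are available, and one would need analogues of Lemmas 3 and 4 for vertices shared by three or four cycles. On the chequerboard lattice a second Wigner crystal becomes a ground state at $t'=t$, so the statement itself has to be modified. Longer cycles, interstitial sites and a finite density of pairs are not treated here.

\begin{thebibliography}{9}
\bibitem{MM} J. Motruk and A. Mielke, Bose--Hubbard model on two-dimensional line graphs, J. Phys. A \textbf{45}, 225206 (2012).
\bibitem{PM} P. Pudleiner and A. Mielke, Interacting bosons in two-dimensional flat band systems, Eur. Phys. J. B \textbf{88}, 207 (2015), arXiv:1505.03912.
\bibitem{DM} M. Drescher and A. Mielke, Hard-core bosons in flat band systems above the critical density, Eur. Phys. J. B \textbf{90}, 217 (2017), arXiv:1704.03905.
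\bibitem{M18} A. Mielke, Pair formation of hard core bosons in flat band systems, J. Stat. Phys. \textbf{171}, 679--695 (2018), arXiv:1708.02508.
\bibitem{FM} J. Fronk and A. Mielke, Localised pair formation in bosonic flat-band Hubbard models, J. Stat. Phys. \textbf{185}, 14 (2021), arXiv:2008.01756.
\bibitem{HM} L. Haag-Fank and A. Mielke, The bosonic Hubbard model on a three dimensional flat band lattice, arXiv:2604.19703 (2026).
\bibitem{And} P. W. Anderson, Limits on the energy of the antiferromagnetic ground state, Phys. Rev. \textbf{83}, 1260 (1951).
\bibitem{NKO} W. Nie, H. Katsura and M. Oshikawa, Particle statistics, frustration, and ground-state energy, Phys. Rev. B \textbf{97}, 125153 (2018), arXiv:1401.2090.
\end{thebibliography}

\end{document}
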